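# Explainable $k$-Medians and $k$-Means with Price $1+\varepsilon$: Sparse Scorecards in Place of Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Dasgupta, Frost, Moshkovitz, and Rashtchian (ICML 2020) asked how much a clustering loses when it must be explained through individual features. For threshold trees, the loss is $\Theta(\log k)$ for $k$-medians and $\Omega(k)$ for $k$-means. We show that it becomes arbitrarily small with another standard form of explanation, the *scorecard*. Each of the $k$ clusters has a score that is a sum of a few single-feature terms, and a point joins the cluster with the lowest score. Threshold trees are a special case with $\log_2 k$ terms per cluster. We give a $(1+\varepsilon)$-competitive algorithm for $k$-medians in $\ell_1$ with $O(\varepsilon^{-2}\log^3 k)$ threshold conditions per cluster. For $k$-means and $k$-medians in $\ell_2$, we obtain the same ratio with $\varepsilon^{-2}\operatorname{polylog} k$ clipped linear terms per cluster. These bounds do not depend on the dimension or on the number of points. We also prove that $\Omega(\varepsilon^{-2}\log k)$ terms are necessary for $k$-medians in $\ell_1$ and for $k$-means.

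## 1 Introduction

A $k$-medians or $k$-means clustering sends each point to its nearest center. This rule is hard to interpret, since even the choice between two clusters involves all $d$ features. Dasgupta et al. (2020) proposed to replace it by a *threshold tree*, a decision tree with $k$ leaves whose nodes test conditions $x_i>\theta$. The worst-case ratio between the cost of the best tree and the cost of the best clustering is called the *price of explainability*.

Makarychev and Shan (2021) determined this price up to lower-order factors, as did several concurrent papers. It is logarithmic in $k$ for $k$-medians and about linear in $k$ for $k$-means. These results leave a basic question open. Is the loss caused by describing each cluster with a few features, or only by arranging the description as a tree?

Many everyday decisions are explained without trees. A physician estimating the risk of stroke adds points for age, high blood pressure, and a few other findings. A lender adds points for income and payment history. We study the analogous description of clusters.

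A *threshold term* is a function $x\mapsto\alpha\cdot\mathbf 1\{x_i>\theta\}$. A *ramp term* is a function $x\mapsto \alpha\cdot\min(\max(x_i,\theta),\theta')$, which is linear in one feature within a range and constant outside it. A *scorecard with $m$ terms* is a constant plus $m$ such terms. A *scorecard model* $F$ consists of $k$ scorecards, one for each cluster. It assigns a point to the cluster with the lowest score, breaking ties in a fixed order. Thus, the reason why a point belongs to one cluster rather than another always involves at most $2m$ features.

Let $P_1,\dots,P_k$ be the resulting partition of a data set $X$. As for trees, we define
$$\mathrm{cost}_{\ell_1}(X,F)=\sum_{j=1}^k\min_{z\in\mathbb R^d}\sum_{x\in P_j}\|x-z\|_1 .$$
The costs $\mathrm{cost}_{\ell_2}$ and $\mathrm{cost}_{\ell_2^2}$ use $\|x-z\|_2$ and $\|x-z\|_2^2$ instead. For a set of centers $C$, we write $\mathrm{cost}(X,C)$ for the cost of the nearest-center assignment, and $\mathrm{OPT}(X)$ for its minimum over all sets of $k$ centers.

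### 1.1 Our results

Every threshold tree is a scorecard model with at most $\log_2k$ threshold terms per cluster (Claim 2.1). We show that passing from $\log k$ to $\operatorname{polylog}k$ terms brings the price down to $1+\varepsilon$, with exactly $k$ clusters.

| | $k$-medians in $\ell_1$ | $k$-medians in $\ell_2$ | $k$-means |
|---|---|---|---|
| Price for trees (prior work) | $\Theta(\log k)$ | $\Omega(\log k)$ | $\Omega(k)$ |
| **Price for scorecards** | $1+\varepsilon$ | $1+\varepsilon$ | $1+\varepsilon$ |
| **Terms per cluster, upper bound** | $O(\varepsilon^{-2}\log^3k)$ | $O(\varepsilon^{-2}\log^{11}k)$ | $O(\varepsilon^{-2}\log^{11}k)$ |
| **Terms per cluster, lower bound** | $\Omega(\varepsilon^{-2}\log k)$ | | $\Omega(\varepsilon^{-2}\log k)$ |

*Table 1: Summary of results.*

**Theorem 1.1.** *Given $k$ centers $C\subset\mathbb R^d$ and $\varepsilon\in(0,1]$, a randomized algorithm finds in expected polynomial time a scorecard model $F$ with $O(\varepsilon^{-2}\log^3k)$ threshold terms per cluster such that, for every data set $X$,*
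$$\mathbb E[\mathrm{cost}_{\ell_1}(X,F)]\le(1+\varepsilon)\,\mathrm{cost}_{\ell_1}(X,C).$$

**Theorem 1.2.** *Given $k$ centers $C\subset\mathbb R^d$ and $\varepsilon\in(0,1]$, a randomized algorithm finds in expected polynomial time a scorecard model $F$ with $O(\varepsilon^{-2}\log^{11}k)$ ramp terms per cluster such that, for every data set $X$,*
$$\mathbb E[\mathrm{cost}_{\ell_2^2}(X,F)]\le(1+\varepsilon)\,\mathrm{cost}_{\ell_2^2}(X,C),\qquad \mathbb E[\mathrm{cost}_{\ell_2}(X,F)]\le(1+\varepsilon)\,\mathrm{cost}_{\ell_2}(X,C).$$

**Theorem 1.3.** *For every $k\ge2$ and $\varepsilon\in(0,1/5]$, there is a data set $X$ with the following property. Every model with $k$ scorecards whose $\ell_1$ $k$-medians cost or $k$-means cost is at most $(1+\varepsilon)\mathrm{OPT}(X)$ has a scorecard with $\Omega(\varepsilon^{-2}\log k)$ terms.*

Hence, the dependence on $\varepsilon$ is optimal for these two objectives, and Theorem 1.1 is tight up to a factor of $O(\log^2k)$.

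Our results concern a richer class of explanations than trees, and they do not change the bounds for trees. We have not optimized the exponent 11 or the constants. We do not know whether ramp terms can be replaced by threshold terms in Theorem 1.2.

### 1.2 Related work

*Threshold trees.* For $k$-medians in $\ell_1$, Dasgupta et al. (2020) proved the lower bound $\Omega(\log k)$. Makarychev and Shan (2021) and Esfandiari et al. (2022) gave the upper bound $O(\log k\log\log k)$, which Gupta et al. (2023) and Makarychev and Shan (2023) improved to $O(\log k)$. For $k$-means, Esfandiari et al. (2022) and Gamlath et al. (2021) proved the lower bound $\Omega(k)$, and Gupta et al. (2023) proved the upper bound $O(k\log\log k)$. For $k$-medians in $\ell_2$, Makarychev and Shan (2021) proved the lower bound $\Omega(\log k)$, and Makarychev, Papanikolaou, and Shan (2025) proved the upper bound $\tilde O(\log^{5/4}k)$. A few extra leaves do not remove the loss: with $(1+\delta)k$ leaves, the price for $k$-means is $\tilde\Theta(\delta^{-1}\log^2k)$ (Makarychev and Shan, 2022).

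*Feature selection.* Random projection to $\tilde O(\varepsilon^{-2}\log k)$ dimensions preserves Euclidean clustering costs (Makarychev, Makarychev, and Razenshteyn, 2019), but it mixes the features. Algorithms that select original features use at least $k$ of them (Boutsidis et al., 2015; Cohen et al., 2015), and $\Omega(k)$ features are necessary (Dasgupta et al., 2020). Our models also use $\Omega(k)$ features in total in the worst case, but each cluster uses exponentially fewer.

The closest work to ours is by Herold et al. (2025). They find a $(1+\varepsilon)$-approximate nearest center with good probability from one global sample of $\tilde O(k/\mathrm{poly}(\varepsilon))$ coordinates. They also obtain compact $O(1)$-approximate representations of $k$-medians and $k$-means clusterings. Comparing two centers by importance sampling of coordinates appears in their paper, and our pairwise estimators are variants of that idea. The new step here is to combine pairwise comparisons into $k$ sparse scores that are consistent at all scales.

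*Scorecards.* Scoring systems (Ustun and Rudin, 2016) and additive models (Lou et al., 2012) are standard interpretable classifiers. Nearest shrunken centroids (Tibshirani et al., 2002) and sparse polyhedra (Lawless and Günlük, 2022) also describe each class by a few features. We are not aware of earlier worst-case bounds on the clustering cost of such models.

*Tools.* Lemma 2.2 is a variant of the bounds for least-element lists (Cohen, 1997) and bunches (Thorup and Zwick, 2005). The weights in Section 4 average the tree construction of Fakcharoenphol, Rao, and Talwar (2004) over its radius. They form an $\ell_1$-oblivious routing in the sense of Li (2020) and Kyng et al. (2025). Claim 2.1 follows Blum's (1992) conversion of trees to decision lists.

## 2 Preliminaries

We assume that $k\ge2$ and that the centers in $C$ are distinct. Our algorithms build a scorecard $f_c$ for every $c\in C$. We write $F(x)$ for the center with the lowest score at $x$. It suffices to bound the distance from each $x$ to $F(x)$, because re-optimizing the centers only lowers the cost. An *edge* is an ordered pair $e=(a,b)$ of distinct centers. In sums over edges, $a$ and $b$ always denote the tail and the head of $e$. Throughout,
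$$G=\lceil\log_2k\rceil+3,\qquad K=32G,\qquad n=\ln(4k^3).$$

**Claim 2.1.** *The partition defined by a threshold tree with $k$ leaves is also defined by a scorecard model with at most $\log_2k$ threshold terms per cluster.*

*Proof.* At each internal node, call a child with at most half of the node's leaves *light*, choosing one child in case of a tie. If the node has depth $h$, add a term to the score of every leaf below its light child. This term equals $-3^{-h}$ if the node's test sends $x$ to the light child, and $3^{-h}$ otherwise. Each leaf receives at most $\log_2k$ terms.

Compare the leaf containing $x$ with another leaf, and let their lowest common ancestor have depth $h$. Terms from higher nodes cancel. The ancestor's term favors the correct leaf by $3^{-h}$. The remaining terms of the correct leaf are negative, and those of the other leaf sum to at least $-3^{-h}/2$. ∎

Given a norm and *levels* $g:C\to\{0,1,\dots\}$, define the set of *near-records* of a center $c$ as
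$$R(c)=\{b\in C:\ g(b)\ge g(b')-1\text{ for all }b'\in C\text{ with }\|c-b'\|\le\|c-b\|\}.$$
We fix a center $o$ of maximum level and call it the *root*. It belongs to every $R(c)$.

**Lemma 2.2.** *Choose the levels independently with $\Pr[g(c)\ge j]=2^{-j}$. With probability at least $1/2$, all levels are at most $G$ and $|R(c)|\le K$ for all $c\in C$.*

*Proof.* Some level exceeds $G$ with probability at most $k2^{-G-1}\le1/16$. Fix $c$, and reveal the levels in order of distance from $c$. Call a center other than $c$ a *candidate* if its level is at least the current maximum minus one. All elements of $R(c)\setminus\{c\}$ are candidates. Conditioned on the past, each candidate raises the maximum with probability at least $1/4$.

If $|R(c)|>K$ and all levels are at most $G$, then at most $G$ of the first $K$ candidates raise the maximum. By the Chernoff bound, this has probability at most $\Pr[\mathrm{Bin}(32G,1/4)\le G]\le e^{-3G}$. A union bound over $c$ finishes the proof. ∎

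Both algorithms first resample the levels until Lemma 2.2 holds. From then on, the levels are fixed.

A point may be arbitrarily close to its center, so a small failure probability alone does not bound its expected cost. We need a tail bound that also scales with the variance.

**Lemma 2.3.** *Let $u,\tau>0$ and $v\ge0$. Let $S$ be a sum of independent mean-zero random variables, each at most $\tau u/n$ in absolute value, with $\mathbb ES^2\le\tau^2uv/n$. Define the excess $S^+=\max(|S|-2\tau(u+v),0)$. Then*
$$\Pr[S^+>0]\le2e^{-n}\qquad\text{and}\qquad\mathbb ES^+\le4\tau v\,e^{-n}.$$

*Proof.* Let $\gamma=n/(\tau(u+v))$ and $z=nv/(u+v)\le n$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\mathbb Ee^{\pm\gamma S}\le e^{\gamma^2\mathbb ES^2}\le e^z$. The event $S^+>0$ means that $\gamma|S|>2n$, so Markov's inequality gives the first bound.

For $t\ge2$, we have $e^t\le4(\cosh t-1)$. Hence $S^+\le4\gamma^{-1}e^{-2n}(\cosh\gamma S-1)$, and
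$$\mathbb ES^+\le4\gamma^{-1}e^{-2n}(e^z-1)\le4\gamma^{-1}z\,e^{z-2n}\le4\tau v\,e^{-n}.\qquad∎$$

## 3 Algorithms Overview

The distance from $x$ to a center cannot be estimated from a few features. However, for an edge $e=(a,b)$, the *difference* of the distances from $x$ to $b$ and to $a$ has a sparse estimator $q_e(x)$. Its error is small relative to the length of $e$.

It is tempting to set $f_c=q_{(o,c)}$. This fails when two centers are much closer to each other than to the root, since their errors exceed the distance between them. Instead, we send a flow from $o$ to $c$, and let $f_c$ be the sum of the estimators weighted by this flow. The true differences telescope. The flow must use few edges, and nearby centers must have nearly the same flow on long edges, so that their errors cancel.

**$k$-medians in $\ell_1$.** We use an explicit flow along the near-records of $c$. It is a Lipschitz function of $c$, so the error in $f_{c'}-f_c$ is a small fraction of $\|c-c'\|_1$.

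**$k$-means.** A Lipschitz flow is no longer enough, because the error must be small compared to $\|c-c'\|_2^2$. We therefore choose the flows *after* sampling the estimators. Each center $c$ takes the flow that minimizes its own score at the point $c$. A competitor's flow can be extended to $c$ by one more edge, so the competitor cannot benefit from sampling errors at $c$. A strongly convex penalty makes this comparison stable when we move from $c$ to a nearby point. Finally, a small leak at every vertex, which depends on the levels, forces the optimal flow onto near-records.

**$k$-medians in $\ell_2$.** The $k$-means guarantee holds for each point separately, so this case follows from Jensen's inequality.

## 4 Algorithm for $k$-medians in $\ell_1$

In this section, $\|\cdot\|$ is the $\ell_1$ norm. A *cut* is a pair $(i,\theta)$, and it separates two points if exactly one of them satisfies $x_i>\theta$. As in Makarychev and Shan (2021), we give the cuts the Lebesgue measure in each coordinate. The cuts that separate $x$ from $y$ then have measure $\|x-y\|$.

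Order the centers by non-increasing level, starting with $o$. Let $A_r(c)$ be the first center in this order within distance $r$ of $c$. For an edge $(a,b)$, define
$$I_c(a,b)=\{r>0:A_{2r}(c)=a,\ A_r(c)=b\},\qquad w_c(a,b)=\int_{I_c(a,b)}\frac{dr}{r\ln2}.$$

> **Algorithm 1.** Let $\tau=\varepsilon/30$ and $s=\lceil324Kn/\tau^2\rceil$.
> 1. For every edge $e=(a,b)$, independently sample $s$ uniform cuts among those that separate $a$ from $b$. Let $\chi_{e,j}(x)=1$ if $x$ is on the same side of the $j$-th cut as $a$, and $\chi_{e,j}(x)=-1$ otherwise.
> 2. Set $q_e(x)=\frac{\|a-b\|}{s}\sum_{j=1}^s\chi_{e,j}(x)$ and $f_c(x)=\sum_ew_c(e)\,q_e(x)$.
> 3. If $f_{c'}(c)-f_c(c)\ge(1-4\tau)\|c-c'\|$ for all $c,c'\in C$, return the scorecards $f_c$. Otherwise, go to Step 1.

The following theorem implies Theorem 1.1.

**Theorem 4.1.** *Every scorecard returned by Algorithm 1 has at most $2Ks=O(\varepsilon^{-2}\log^3k)$ threshold terms. The expected number of rounds is at most $2$, and for every $x\in\mathbb R^d$,*
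$$\mathbb E\|x-F(x)\|\le(1+\varepsilon)\min_{c\in C}\|x-c\|.$$

We first establish the properties of the weights.

**Lemma 4.2.** *For all $c,c'\in C$:*

1. *All weights $w_c(e)$ lie in $[0,1]$, and at most $2K$ of them are nonzero.*
2. *For every $u:C\to\mathbb R$, we have $\sum_ew_c(e)(u(b)-u(a))=u(c)-u(o)$.*
3. *For every edge $e=(a,b)$, we have $|w_c(e)-w_{c'}(e)|\cdot\|a-b\|\le9\|c-c'\|$.*

*Proof.* If $r\in I_c(a,b)$, then $a$ precedes $b$, $r<\|c-a\|\le2r$, and $\|a-b\|\le3r$. In particular, $w_c(e)\le1$. We always have $A_r(c)\in R(c)$, and $A_r(c)$ moves only toward the front of the order as $r$ grows. So it changes fewer than $K$ times, which proves item 1.

The sum in item 2 equals $\int_0^\infty\big(u(A_r(c))-u(A_{2r}(c))\big)\frac{dr}{r\ln2}$. This integral telescopes to $u(c)-u(o)$, because $A_r(c)=c$ for small $r$ and $A_r(c)=o$ for large $r$.

For item 3, note that $A_r(c)=b$ if and only if $\|c-b\|\le r<\min_{b'\text{ precedes }b}\|c-b'\|$. Thus, when $a$ precedes $b$, the set $I_c(a,b)$ is a possibly empty interval whose endpoints are $1$-Lipschitz functions of $c$. The symmetric difference of $I_c(a,b)$ and $I_{c'}(a,b)$ therefore has length at most $2\|c-c'\|$. On this set, $\|a-b\|/(r\ln2)\le3/\ln2$. Item 3 follows since $6/\ln2<9$. ∎

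*Proof of Theorem 4.1.* The bound on the number of terms follows from item 1.

Consider one round. Cuts that do not separate $a$ from $b$ contribute equally to $\|x-a\|$ and $\|x-b\|$, so $\mathbb Eq_e(x)=\|x-b\|-\|x-a\|$. Fix $c\ne c'$, and let $\delta=\|c-c'\|$. By item 2,
$$f_{c'}(x)-f_c(x)=\|x-c'\|-\|x-c\|+N(x),$$
where
$$N(x)=\sum_e\sum_{j=1}^s\frac{(w_{c'}(e)-w_c(e))\|a-b\|}{s}\big(\chi_{e,j}(x)-\mathbb E\chi_{e,j}(x)\big).$$
At most $4K$ edges have a nonzero coefficient. By item 3, each coefficient is at most $9\delta/s$ in absolute value.

The summands of $N(c)$ are thus bounded by $18\delta/s$, and $\mathbb EN(c)^2\le324K\delta^2/s$. Lemma 2.3 with $u=v=\delta$ gives $|N(c)|\le4\tau\delta$ except with probability $2e^{-n}$. By the union bound, the test in Step 3 passes with probability at least $1/2$.

Now fix $x$. Let $c$ be its nearest center and $\rho=\|x-c\|$. For $c'\neq c$, let $S_{c'}=N(x)-N(c)$. Its summands are bounded by $36\delta/s$. The difference $\chi_{e,j}(x)-\chi_{e,j}(c)$ is nonzero only if the sampled cut separates $x$ from $c$, which has probability at most $\rho/\|a-b\|$. By items 1 and 3,
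$$\mathbb ES_{c'}^2\le\frac{4\rho}{s}\sum_e(w_{c'}(e)-w_c(e))^2\|a-b\|\le\frac{144K\delta\rho}{s}.$$
So Lemma 2.3 applies with $u=\delta$ and $v=\rho$. The sum of the excesses $Z=\sum_{c'\ne c}S_{c'}^+$ satisfies $\mathbb EZ\le4k\tau\rho e^{-n}\le\tau\rho/2$. Conditioned on passing the test, its expectation is at most $\tau\rho$.

Suppose that the test passes and $F(x)=c'\ne c$. The test gives $N(c)\ge-4\tau\delta$, and hence
$$0\ge f_{c'}(x)-f_c(x)\ge\|x-c'\|-\rho-4\tau\delta-2\tau(\delta+\rho)-Z.$$
Since $\rho\le\|x-c'\|$ and $\delta\le2\|x-c'\|$, we get $(1-14\tau)\|x-F(x)\|\le\rho+Z$. This inequality also holds if $F(x)=c$. Taking expectations gives the ratio $(1+\tau)/(1-14\tau)\le1+\varepsilon$. ∎

## 5 Algorithm for $k$-means and $k$-medians in $\ell_2$

In this section, $\|\cdot\|$ is the $\ell_2$ norm. We write $D(x,y)=\|x-y\|^2$, and $D_e=D(a,b)$ for an edge $e=(a,b)$. Let $\varepsilon'=\varepsilon/c_0$, where $c_0$ is a sufficiently large absolute constant. Set
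$$\kappa=\frac{\varepsilon'}{GK^2},\qquad\sigma=\frac1{2000G},\qquad\eta=\sigma\kappa,\qquad\tau=\frac\eta4,\qquad s=\Big\lceil\frac{8n}{\tau^2}\Big\rceil.$$
The constants in the $O(\cdot)$ notation below do not depend on $c_0$, except in the final count of terms.

### 5.1 Estimators

For an edge $e=(a,b)$, independently sample $s$ coordinates $i_1,\dots,i_s$, choosing $i$ with probability $(b_i-a_i)^2/D_e$. Let $t_i(x)=(x_i-a_i)/(b_i-a_i)$, and let $\mathrm{clip}(t)$ be the point of $[-1/\tau,1/\tau]$ nearest to $t$. Define
$$q_e(x)=\frac{D_e}{s}\sum_{j=1}^s\big(1-2\,\mathrm{clip}(t_{i_j}(x))\big),\qquad\mathrm{err}_e(x)=q_e(x)-\big(D(x,b)-D(x,a)\big).$$
The function $q_e$ is a constant plus $s$ ramp terms, and $\mathrm{err}_e(a)=0$.

**Lemma 5.1.** *For all $x,z\in\mathbb R^d$, there is a random variable $S_e(x,z)$ that satisfies the hypotheses of Lemma 2.3 with $u=D_e$ and $v=D(x,z)$, and such that*
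$$|\mathrm{err}_e(x)-\mathrm{err}_e(z)|\le2\tau\|x-z\|\big(\|x-a\|+\|z-a\|\big)+|S_e(x,z)|.$$
*Moreover, with probability at least $1/2$,*
$$|\mathrm{err}_e(c)|\le\eta\big(D_e+D(c,a)\big)\quad\text{for all edges }e=(a,b)\text{ and all }c\in C.\tag{1}$$

*Proof.* For a random coordinate $i$ drawn as above, we have
$$D_e\,\mathbb E[1-2t_i(x)]=D(x,b)-D(x,a),\qquad\mathbb E(t_i(x)-t_i(z))^2\le D(x,z)/D_e.$$
Let $S_e(x,z)$ be $q_e(x)-q_e(z)$ minus its mean. Its summands are bounded by $8D_e/(s\tau)\le\tau D_e/n$. Since clipping is $1$-Lipschitz, its variance is at most $4D_eD(x,z)/s\le\tau^2D_eD(x,z)/n$.

The function $\zeta(t)=t-\mathrm{clip}(t)$ is $1$-Lipschitz and vanishes on $[-1/\tau,1/\tau]$. Therefore, $|\zeta(t)-\zeta(t')|\le\tau|t-t'|(|t|+|t'|)$. The mean of $\mathrm{err}_e(x)-\mathrm{err}_e(z)$ equals $2D_e\,\mathbb E[\zeta(t_i(x))-\zeta(t_i(z))]$. Since $t_i(a)=0$, the Cauchy–Schwarz inequality gives the first claim.

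Now take $x=c$ and $z=a$. By Lemma 2.3, $|\mathrm{err}_e(c)|\le2\tau D(c,a)+2\tau(D_e+D(c,a))$ except with probability $2e^{-n}$. A union bound over at most $k^3$ triples gives (1). ∎

### 5.2 Leaky flows

Give every center $b$ the *leak rate*
$$\lambda_b=\kappa+10\eta\,(G-g(b))\in[\kappa,1.005\kappa].$$
Sending one unit along an edge $(a,b)$ consumes $1+\lambda_b$ units at $a$, and the root supplies one unit. Formally, for a nonnegative vector $y$ indexed by the edges, let
$$\mathrm{bal}_v(y)=\mathbf 1\{v=o\}+\sum_{a}y_{av}-\sum_b(1+\lambda_b)y_{vb}.$$
Let $Y_c$ be the set of all $y\geq 0$ with $\mathrm{bal}_v(y)=0$ for $v\ne c$ and $\mathrm{bal}_c(y)\ge0$. Computing $\sum_v\mathrm{bal}_v(y)u(v)$ shows that, for every $y\in Y_c$ and $u:C\to\mathbb R$,
$$\sum_ey_e\big(u(b)-(1+\lambda_b)u(a)\big)=\mathrm{bal}_c(y)\,u(c)-u(o).\tag{2}$$
Taking $u\equiv1$ gives $\mathrm{bal}_c(y)=1-\sum_e\lambda_by_e$. In particular, the nonempty polyhedron $Y_c$ is bounded.

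Let $h(t)=t+t^2/2$ for $t\in[0,1]$, and $h(t)=2t-1/2$ for $t\ge1$. This function is convex, and $h'\in[1,2]$. Define
$$J_x(y)=\sum_e\big(y_e\,q_e(x)+\eta D_e\,h(y_e)\big).$$
Applying (2) to $u=D(x,\cdot)$, we obtain for every $y\in Y_c$,
$$J_x(y)=D(x,c)-D(x,o)+\sum_e\Big(y_e\big[\lambda_b(D(x,a)-D(x,c))+\mathrm{err}_e(x)\big]+\eta D_eh(y_e)\Big).\tag{3}$$

> **Algorithm 2.**
> 1. Sample the estimators $q_e$ for all edges. Repeat until (1) holds.
> 2. For every center $c$, find $y^c\in Y_c$ that minimizes $J_c(y)$.
> 3. Return the scorecards $f_c(x)=J_x(y^c)$.

**Theorem 5.2.** *Every scorecard returned by Algorithm 2 has at most $K^2s=O(\varepsilon^{-2}\log^{11}k)$ ramp terms. For every $x\in\mathbb R^d$,*
$$\mathbb E\,D(x,F(x))\le(1+\varepsilon)\min_{c\in C}D(x,c).$$

Lemma 5.3 below shows that every minimizer in Step 2 has entries in $[0,1]$. So Step 2 is a convex quadratic program, which is solvable in polynomial time (Kozlov et al., 1980). Theorem 1.2 then follows from Theorem 5.2, using Jensen's inequality for the $\ell_2$ cost.

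### 5.3 Optimal flows are sparse

**Lemma 5.3.** *Assume (1). If $y^c_{ab}>0$, then:*

1. *$a\ne c$ and $\|c-b\|\le\|c-a\|/10$.*
2. *$a,b\in R(\tilde c)$ for every center $\tilde c$ with $\|\tilde c-c\|\le\sigma\|c-a\|$.*
3. *$\sum_{b'}y^c_{ab'}\le1$.*

*Proof.* Write $r_v=\|c-v\|$. By (3) with $x=c$ and first-order optimality, $y^c$ minimizes the linear function $\sum_ew_ey_e$ over $Y_c$, where
$$w_{ab}=\lambda_br_a^2+\xi_{ab},\qquad\xi_{e}=\mathrm{err}_e(c)+\eta D_eh'(y^c_e).$$
Put $\xi_{aa}=0$. By (1), for all $a,b\in C$,
$$-\eta r_a^2\le\xi_{ab}\le\eta r_a^2+3\eta D(a,b).\tag{4}$$
In particular, $w_e\ge0$ for all edges.

*Potentials.* Define $U:C\to\mathbb R$ by
$$U(c)=0,\qquad U(a)=\min_{b\ne a}\frac{w_{ab}+U(b)}{1+\lambda_b}\quad\text{for }a\ne c.$$
The right-hand side is a contraction in the maximum norm and preserves nonnegativity. So there is a unique solution, and it is nonnegative. Using (4), and taking $b=c$ for the upper bound, we get
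$$0.9\kappa r_a^2\le U(a)\le2\kappa r_a^2\le0.1r_a^2.\tag{5}$$
For all $a,b\in C$, including $a=b$, define the reduced cost
$$\pi(a,b)=\lambda_br_a^2+\xi_{ab}+U(b)-(1+\lambda_b)U(a).$$
It is always nonnegative. This follows from the definition of $U$ when $a\notin\{b,c\}$, and from (4) and (5) otherwise.

Call a pair *tight* if its reduced cost is zero. The only tight pair starting at $c$ is $(c,c)$. Every $a\ne c$ is the tail of a tight edge. For a tight edge $(a,b)$ and any $b'\in C$,
$$0\le\pi(a,b')-\pi(a,b)=(\lambda_{b'}-\lambda_b)(r_a^2-U(a))+\xi_{ab'}-\xi_{ab}+U(b')-U(b).\tag{6}$$

*Item 1.* Take $b'=c$ in (6). By (4), we get $U(b)\le(10G+5)\eta r_a^2\le15G\eta r_a^2$. Since $U(b)\ge0.9\kappa r_b^2=1800G\eta r_b^2$, every tight pair satisfies $r_b\le r_a/10$. Thus, following tight edges from $o$ leads to $c$, and some flow in $Y_c$ uses only tight edges. By (2),
$$\sum_ew_ey_e=U(o)+\sum_e\pi(e)y_e\quad\text{for all }y\in Y_c.$$
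Hence the minimizer $y^c$ also uses only tight edges, and item 1 follows.

*Item 2.* Suppose that $b\notin R(\tilde c)$. Then some $b'$ satisfies $g(b')\ge g(b)+2$ and $\|\tilde c-b'\|\le\|\tilde c-b\|$. We have $r_{b'}\le r_b+2\sigma r_a$, and so
$$r_{b'}\le0.2r_a,\qquad r_{b'}^2-r_b^2\le\sigma r_a^2.$$
Choose a tight pair $(b,b'')$, so that $r_{b''}\le0.01r_a$. From $\pi(b',b'')\ge0=\pi(b,b'')$ and (4), we obtain
$$(1+\lambda_{b''})\big(U(b')-U(b)\big)\le\lambda_{b''}\sigma r_a^2+\xi_{b'b''}-\xi_{bb''}\le2\eta r_a^2.$$
Inequality (4) also gives $\xi_{ab'}-\xi_{ab}\le(2+3\cdot1.2^2)\eta r_a^2\le7\eta r_a^2$. Finally, $\lambda_{b'}-\lambda_b\le-20\eta$, so by (5) the first term on the right-hand side of (6) is at most $-18\eta r_a^2$. The whole right-hand side is then at most $-9\eta r_a^2<0$, a contradiction. Therefore, $b\in R(\tilde c)$.

The tail $a$ is either the root, which lies in $R(\tilde c)$, or the head of an edge $(a',a)$ with positive flow. In the second case $r_{a'}\ge r_a$, so the same argument gives $a\in R(\tilde c)$.

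*Item 3.* Sum the equations $\mathrm{bal}_v(y^c)=0$ over the set $\{v:r_v\ge r_a\}$. By item 1, no flow enters this set from outside, so at most one unit leaves it. All flow out of $a$ leaves this set. ∎

Taking $\tilde c=c$, we see that $y^c$ uses only edges inside $R(c)$. This proves the bound on the number of terms in Theorem 5.2. It also gives
$$\sum_ey^c_e\le K,\qquad\mathrm{bal}_c(y^c)\ge1-2\kappa K\ge0.9.\tag{7}$$

### 5.4 Cost of a point

Fix $x\in\mathbb R^d$. Let $c$ be its nearest center and $\rho=\|x-c\|$. Write $r_a=\|c-a\|$ and $S_e=S_e(x,c)$, and let $S_e^+$ be the excess from Lemma 2.3. Define
$$Z_1=\sum_{e:\ a,b\in R(c)}\frac{S_e^2}{\eta D_e},\qquad Z_2=\sum_eS_e^+,\qquad Z=Z_1+(2K+2)Z_2.$$
By Lemmas 5.1 and 2.3, we have $\mathbb EZ_1\le K^2\tau^2\rho^2/\eta$ and $\mathbb EZ_2\le4k^2\tau\rho^2e^{-n}\le\tau\rho^2$. Hence $\mathbb EZ=O(\varepsilon')\rho^2$. Conditioning on (1) at most doubles this expectation.

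**Lemma 5.4.** *Assume (1). For every center $c'\ne c$,*
$$f_{c'}(x)-f_c(x)\ge\tfrac12\big(D(x,c')-\rho^2\big)-O(\varepsilon')\,D(x,c')-Z.$$

*Proof.* Let $\delta=\|c-c'\|$ and $L=\delta+\rho\le3\|x-c'\|$. Write $y=y^c$. We extend the flow $y^{c'}$ to $c$ by sending
$$t=\mathrm{bal}_{c'}(y^{c'})/(1+\lambda_c)\in[1/2,1]$$
units along the edge $e_0=(c',c)$, which $y^{c'}$ does not use. Call the resulting flow $z$. Then $z\in Y_c$, and all entries of $y$ and $z$ lie in $[0,1]$.

We have $f_{c'}(x)=J_x(z)-t\,q_{e_0}(x)-\eta\delta^2h(t)$ and $q_{e_0}(x)=\rho^2-D(x,c')+\mathrm{err}_{e_0}(x)$. By (1) and Lemma 5.1, $|\mathrm{err}_{e_0}(x)|\le O(\eta L^2)+Z_2$. Therefore,
$$f_{c'}(x)-f_c(x)\ge\tfrac12\big(D(x,c')-\rho^2\big)-O(\eta L^2)-Z_2+J_x(z)-J_x(y).\tag{8}$$

It remains to bound $J_x(z)-J_x(y)$ from below. Since $y$ minimizes $J_c$ over the convex set $Y_c$, and $h''=1$ on $[0,1]$,
$$J_c(z)-J_c(y)\ge\frac\eta2\sum_eD_e(z_e-y_e)^2.$$
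We apply (3) at the points $x$ and $c$, and use $D(x,a)-\rho^2-D(c,a)=2\langle x-c,c-a\rangle$. This gives
$$J_x(z)-J_x(y)\ge\sum_e\Big(\frac\eta2D_e(z_e-y_e)^2+(z_e-y_e)\Delta_e\Big),\tag{9}$$
where $\Delta_e=2\lambda_b\langle x-c,c-a\rangle+\mathrm{err}_e(x)-\mathrm{err}_e(c)$. By Lemma 5.1 and $\|x-a\|\le r_a+\rho$,
$$|\Delta_e|\le3\kappa\rho r_a+2\tau\rho^2+|S_e|.\tag{10}$$
Only edges used by $y$ or $z$ contribute to (9). Let $r=2L/\sigma=4000GL$. Call such an edge *long* if $r_a>r$, and *short* otherwise. The edge $e_0$ is short.

*Long edges.* A long edge is used by $y^{c^*}$ for some $c^*\in\{c,c'\}$. We have $\|c^*-a\|\ge r_a-\delta\ge\delta/\sigma$. Applying Lemma 5.3 to $c^*$ with $\tilde c=c$ gives
$$a,b\in R(c),\qquad D_e\ge0.81\|c^*-a\|^2\ge r_a^2/2.$$
Since $\rho\le r_a$, inequality (10) yields $|\Delta_e|\le4\kappa\rho r_a+|S_e|$. Completing the square, we see that the contribution of $e$ to (9) is at least
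$$-\frac{\Delta_e^2}{2\eta D_e}\ge-\frac{32\kappa^2\rho^2}{\eta}-\frac{S_e^2}{\eta D_e}.$$
There are at most $K^2$ long edges, and $K^2\kappa^2/\eta=2000\varepsilon'$. So their total contribution is at least $-O(\varepsilon')\rho^2-Z_1$.

*Short edges.* The tail of a short edge is within distance $2r$ of both $c$ and $c'$. By item 1 of Lemma 5.3, $D_e\le5r^2$, and this bound also holds for $e_0$. Substituting $|S_e|\le2\tau(D_e+\rho^2)+Z_2$ in (10) gives
$$|\Delta_e|\le3\kappa\rho r+14\tau r^2+Z_2=O(G\kappa L^2)+Z_2.$$
By (7), $\sum_e|z_e-y_e|\le2K+1$. So the short edges contribute at least $-O(\varepsilon')L^2-(2K+1)Z_2$.

We combine the two cases with (8) and use $\rho^2\le L^2\le9D(x,c')$. ∎

*Proof of Theorem 5.2.* If $F(x)=c'\ne c$, then the left-hand side in Lemma 5.4 is at most zero. Hence
$$\big(1-O(\varepsilon')\big)D(x,F(x))\le\rho^2+2Z.$$
This inequality also holds when $F(x)=c$. Taking the expectation conditioned on (1), we get $\mathbb E\,D(x,F(x))\le(1+O(\varepsilon'))\rho^2$. This is at most $(1+\varepsilon)\rho^2$ when $c_0$ is large enough. ∎

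## 6 Lower Bound for Scorecards

In this section, we prove Theorem 1.3. The instance is built on the Boolean cube. Every function of one Boolean feature is affine, so the bound holds for single-feature terms of any shape.

**Lemma 6.1.** *Let $F:\{-1,1\}^d\to\{1,\dots,k\}$ be a scorecard model in which every score depends on at most $m$ features. For uniform $x\in\{-1,1\}^d$ and any centers $z^1,\dots,z^k\in[-1,1]^d$,*
$$\mathbb E\|x-z^{F(x)}\|_1\ge d-2\sqrt{2m\ln k}.$$

*Proof.* Write $f_j(x)=\beta_j+\sum_i\alpha_{ji}x_i$, and let $\mu_{ji}=\mathbb E[x_i\mathbf 1\{F(x)=j\}]$. Since $|x_i-z_i|=1-x_iz_i$ for $z_i\in[-1,1]$, the expected cost is at least $d-\sum_{i,j}|\mu_{ji}|$.

Fix a feature $i$. Let $j^-$ and $j^+$ be the clusters of $x$ after $x_i$ is set to $-1$ and to $+1$, respectively. Then
$$2\mu_{ji}=\Pr[j^+=j]-\Pr[j^-=j].$$
Comparing the two scores at both points shows that $\alpha_{j^+i}\le\alpha_{j^-i}$. If equality holds, then the scores are tied at both points, and $j^+=j^-$. So the label can only move to a cluster with a strictly smaller coefficient.

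Let $V_+$, $V_0$, and $V_-$ be the sets of clusters $j$ for which $\alpha_{ji}$ is positive, zero, and negative. The label never enters $V_+$, never leaves $V_-$, and never moves within $V_0$. Every move into $V_0$ leaves $V_+$, and every move out of $V_0$ enters $V_-$. Therefore,
$$\sum_{j\in V_0}|\mu_{ji}|\le\tfrac12\Pr[\text{the label leaves }V_+]+\tfrac12\Pr[\text{the label enters }V_-]=-\sum_{j\in V_+}\mu_{ji}+\sum_{j\in V_-}\mu_{ji}\le\sum_{j\notin V_0}|\mu_{ji}|.$$
Let $T_j(x)=\sum_{i:\alpha_{ji}\ne0}\mathrm{sign}(\mu_{ji})x_i$. Summing over $i$, we get
$$\sum_{i,j}|\mu_{ji}|\le2\,\mathbb E\,T_{F(x)}(x)\le2\,\mathbb E\max_jT_j(x)\le2\sqrt{2m\ln k}.$$
The last step holds because each $T_j$ is a sum of at most $m$ independent random signs. ∎

*Proof of Theorem 1.3.* Let $t=\lfloor\log_2k\rfloor$, $q=\lfloor1/(12\varepsilon^2)\rfloor\ge2$, and $d=tq$. Split the coordinates into $t$ blocks of size $q$. Let $C$ be a set of $k$ vertices of $\{-1,1\}^d$ that includes the $2^t$ vertices that are constant on every block. The data set $X$ consists of the whole cube and $N$ additional copies of each vertex in $C$, where $N$ is sufficiently large.

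By Khintchine's inequality, a sum of $q$ random signs has expected absolute value at least $\sqrt{q/3}\ge2\varepsilon q$. So the average $\ell_1$ distance from a cube vertex to $C$ is at most $(1-2\varepsilon)d$. On the cube, the squared $\ell_2$ distance is twice the $\ell_1$ distance. Hence
$$\mathrm{OPT}_{\ell_1}(X)\le2^d(1-2\varepsilon)d,\qquad\mathrm{OPT}_{\ell_2^2}(X)\le2^{d+1}(1-2\varepsilon)d.$$

Consider a model with at most $m$ terms per cluster, and put $B=d-2\sqrt{2m\ln k}$. By Lemma 6.1, its $k$-medians cost is at least $2^dB$.

For $k$-means, a cluster that contains two distinct vertices of $C$ costs at least $2N$, which is far above the optimum. Otherwise, every cluster contains exactly one vertex of $C$, and its mean tends to that vertex as $N\to\infty$, uniformly over all such partitions. By Lemma 6.1, the cost is then at least $2^{d+1}B-o(1)$.

Note that $(1+\varepsilon)(1-2\varepsilon)<1-\varepsilon$. So, for either objective, a cost of at most $(1+\varepsilon)\mathrm{OPT}(X)$ forces $B\le(1-\varepsilon)d$. We conclude that
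$$m\ge\frac{\varepsilon^2d^2}{8\ln k}=\Omega\Big(\frac{\log k}{\varepsilon^2}\Big).\qquad∎$$
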